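\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Mari\~{n}o-Vafa Formula on Hodge Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Mari\~{n}o-Vafa formula using localization on ordinary stable
maps to $\bP^1$, a dimension count, and the positivity of the Hall inner
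product. The proof needs no relative stable morphisms and no previously known
all-genus formula for Hodge integrals.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

On the moduli stack $\Mbar_{g,n}$ of stable pointed curves, write $\psi_i$ for
the cotangent line classes, $\bE$ for the Hodge bundle, and
$$
\lambda_j=c_j(\bE),\qquad
\Lambda_g^\vee(u)=u^g-\lambda_1u^{g-1}+\cdots+(-1)^g\lambda_g.
$$
Integrals of polynomials in these classes are called Hodge integrals. Those
studied here are attached to a partition $\mu$ of size $|\mu|>0$ and length
$l(\mu)$:
\begin{align*}
\cC_{g,\mu}(\tau)={}&-\frac{\sqrt{-1}^{|\mu|+l(\mu)}}{|\Aut(\mu)|}
(\tau(\tau+1))^{l(\mu)-1}
\prod_{i=1}^{l(\mu)}\frac{\prod_{a=1}^{\mu_i-1}(\mu_i\tau+a)}{(\mu_i-1)!}\\
&\cdot\int_{\Mbar_{g,l(\mu)}}
\frac{\Lambda_g^\vee(1)\Lambda_g^\vee(-\tau-1)\Lambda_g^\vee(\tau)}
{\prod_{i=1}^{l(\mu)}(1-\mu_i\psi_i)}.
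\end{align*}
Unstable integrals are defined by
\begin{equation}\label{eqn:unstable}
\int_{\Mbar_{0,1}}\frac{1}{1-k\psi_1}=\frac1{k^2},\qquad
\int_{\Mbar_{0,2}}\frac{a(\psi_1)}{1-k\psi_2}=\frac{a(-1/k)}{k},
\end{equation}
where $a(\psi)$ is a polynomial or $1/(1-k'\psi)$. In the latter case the value
is the usual $1/(k+k')$. With $p_\mu=\prod_ip_{\mu_i}$, put
$$
\cC(\lambda;\tau;p)=\sum_{g\geq0}\sum_{|\mu|\geq1}
\lambda^{2g-2+l(\mu)}\cC_{g,\mu}(\tau)p_\mu,\qquad
\cC^\bullet(\lambda;\tau;p)=e^{\cC(\lambda;\tau;p)}.
$$
The coefficient of each $p_\mu$ lies in $\bC[\tau]((\lambda))$.

The other side of the formula involves the Schur functions
$$
s_\nu=\sum_{|\mu|=|\nu|}\frac{\chi_\nu(C(\mu))}{z_\mu}p_\mu,\qquad
z_\mu=|\Aut(\mu)|\prod_i\mu_i,
$$
where $\chi_\nu(C(\mu))$ is the value of an irreducible character of the
symmetric group at cycle type $\mu$. It also involves
$\kappa_\nu=|\nu|+\sum_i(\nu_i^2-2i\nu_i)$ and
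$$
V_\nu(\lambda)=\prod_{1\leq i<j\leq l(\nu)}
\frac{\sin[(\nu_i-\nu_j+j-i)\lambda/2]}{\sin[(j-i)\lambda/2]}
\prod_{i=1}^{l(\nu)}\prod_{v=1}^{\nu_i}\frac1{2\sin[(v-i+l(\nu))\lambda/2]}.
$$

\begin{Theorem}[Mari\~{n}o-Vafa formula]\label{MV}
Summing over all partitions $\nu$, one has
$$
\cC^\bullet(\lambda;\tau;p)
=\sum_\nu e^{\sqrt{-1}(\tau+\frac12)\kappa_\nu\lambda/2}\,V_\nu(\lambda)\,s_\nu.
$$
\end{Theorem}

The logarithm of this identity is the formula for $\cC$. It was conjectured in
\cite{Mar-Vaf}, and proved by C.-C.~Liu, K.~Liu and Zhou \cite{LLZ} and by
Okounkov and Pandharipande \cite{Oko-Pan1}.

The proof in \cite{LLZ} uses relative stable morphisms, their obstruction
theory, the branch morphism, and the one-point $\lambda_g$ integrals of
\cite{Fab-Pan1}. A more direct variant by the same authors is presented in
\cite[Sections 4.2 and 5]{Liu}. It has the same prerequisites, and identifies
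the contribution of the degenerate targets with double Hurwitz numbers. The
proof in \cite{Oko-Pan1} uses ordinary stable maps, but takes as input the ELSV
formula \cite{ELSV} together with the $\lambda_g$ theorem and the rank
computation of \cite{Fab-Pan2}. The integrals can also be reached through
topological recursion \cite{Eyn, ABDKS}, which requires the Witten-Kontsevich
theorem, Mumford's formula for $\mathrm{ch}(\bE)$, and $x$-$y$ duality.

We use none of these results. Besides textbook facts on Schur functions, we need
only the following:
\begin{itemize}
\item the localization formula \cite{Gra-Pan} for ordinary stable maps to
$\bP^1$, stated in (\ref{eqn:GP});
\item Mumford's relation $c(\bE)c(\bE^\vee)=1$ \cite[5.4]{Mum};
\item the dilaton equation on $\Mbar_{g,n}$, stated in (\ref{eqn:dilaton}).
\end{itemize}
The one-point $\lambda_g$ integrals and the ELSV formula are obtained along the
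way.

Following \cite{Zho, LLZ}, we separate the value at $\tau=0$ from the
dependence on $\tau$. The latter is governed by the cut-and-join operator
$$
K=\frac12\sum_{i,j\geq1}\left(ijp_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}
+(i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}\right).
$$

\begin{Theorem}\label{CutJoin}
We have
$\partial\cC^\bullet/\partial\tau=\sqrt{-1}\lambda K\cC^\bullet$. Equivalently,
$$
\cC^\bullet(\lambda;\tau;p)=e^{\sqrt{-1}\tau\lambda K}\cC^\bullet(\lambda;0;p).
$$
\end{Theorem}

The idea of the proof is as follows. Localization writes an integral over stable
maps of degree $d$ as the inner product of two symmetric functions, one from
each fixed point of $\bP^1$. Both are Laurent series in a genus parameter
$\hbar$. As the descendent insertions at one fixed point vary, we obtain a space
$\cL_d$ of such series. For dimension reasons,
$\langle X(\hbar),X(-\hbar)\rangle$ has no positive power of $\hbar$ when
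$X\in\cL_d$. The inner product is positive definite, so \emph{an element of
$\cL_d$ which is $O(\hbar)$ is zero}. This reduces a computation in all genera
to a computation to first order in $\hbar$. To that order only the point
$\Mbar_{0,3}$ matters, and it produces $K$.

This use of positivity (Lemma \ref{rigid} and Proposition \ref{key}) is, to our
knowledge, new. The setting is borrowed from earlier work. The two localization
identities in Section \ref{localization} are forms of those in
\cite[Section 1]{Oko-Pan2} and \cite[Section 1]{Oko-Pan1}, and the latter go
back to \cite{Fab-Pan2}. The last step of the proof parallels the convolution
equation in \cite{Liu}. Our insertions are modeled on the jet bundle classes
used in \cite{Gat}, and triangular exchanges between descendents and
ramification conditions occur in \cite{Oko-Pan3, Mau-Pan}. The principle that
polynomiality and leading terms together determine a series is familiar from
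Givental's proof of the mirror theorem \cite{Giv}.

Section \ref{initial} deduces Theorem \ref{MV} from Theorem \ref{CutJoin}.
Section \ref{linear} defines $\cL_d$, and Section \ref{localization} derives two
degree bounds by localization. Theorem \ref{CutJoin} is proved in Section
\ref{proof}. Section \ref{hurwitz} records the ELSV formula as a by-product.

\section{Initial Condition}\label{initial}

Grade $\cP=\bQ[p_1,p_2,\ldots]=\bigoplus_d\cP_d$ by $\deg p_k=k$, and write
$[X]_d$ for the degree $d$ part of a series $X$ in the $p_k$. The Hall inner
product $\langle p_\mu,p_\nu\rangle=z_\mu\delta_{\mu\nu}$ is positive definite,
and the $s_\nu$ form an orthonormal basis \cite[I.4]{Mac}. The next two lemmas
are known \cite{Gou, Zho}, and we recall their proofs. Let $\nu'$ be the
transpose of $\nu$, and let $n(\nu)=\sum_i(i-1)\nu_i$, so that
$\kappa_\nu/2=n(\nu')-n(\nu)$.

\begin{lemma}\label{eigen}
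$Ks_\nu=\frac12\kappa_\nu s_\nu$.
\end{lemma}

\begin{proof}
For $\sigma\in S_d$ of cycle type $\mu$, put $p(\sigma)=p_\mu$. Multiplication
by a transposition joins two cycles of $\sigma$ or cuts one, and the two terms
of $K$ count these possibilities. Thus
\begin{equation}\label{eqn:transp}
Kp(\sigma)=\sum_{t\text{ transposition}}p(t\sigma).
\end{equation}
Now $s_\nu=\frac1{d!}\sum_\sigma\chi_\nu(\sigma)p(\sigma)$, and the sum of all
transpositions acts on the representation $\nu$ by the scalar $n(\nu')-n(\nu)$
\cite[I.7, Example 7]{Mac}.
\end{proof}

\begin{lemma}\label{Rzero}
$$
\sum_\nu e^{\sqrt{-1}\kappa_\nu\lambda/4}V_\nu(\lambda)s_\nu
=\exp\sum_{k\geq1}\frac{\sqrt{-1}^{k-1}p_k}{2k\sin(k\lambda/2)}.
$$
\end{lemma}

\begin{proof}
Let $l=l(\nu)$. By \cite[I.1, Examples 1 and 2]{Mac}, the hook lengths $h(x)$ in
row $i$, together with the numbers $\nu_i-\nu_j+j-i$ for $i<j\leq l$, are
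exactly $1,\ldots,\nu_i+l-i$, and $\sum_xh(x)=n(\nu)+n(\nu')+|\nu|$. The first
fact gives $V_\nu^{-1}=\prod_x2\sin(h(x)\lambda/2)$. With
$q=e^{-\sqrt{-1}\lambda}$, the second then gives
$$
e^{\sqrt{-1}\kappa_\nu\lambda/4}V_\nu(\lambda)
=(\sqrt{-1}q^{1/2})^{|\nu|}\frac{q^{n(\nu)}}{\prod_x(1-q^{h(x)})}.
$$
By \cite[I.3, Example 2]{Mac}, this is the value of $s_\nu$ at
$$
p_k'=\frac{(\sqrt{-1}q^{1/2})^k}{1-q^k}=\frac{\sqrt{-1}^{k-1}}{2\sin(k\lambda/2)}.
$$
Apply the Cauchy identity $\sum_\nu s_\nu(p')s_\nu(p)=\exp\sum_kp_k'p_k/k$.
\end{proof}

\begin{proposition}
Theorem \ref{CutJoin} implies Theorem \ref{MV}.
\end{proposition}

\begin{proof}
By Lemma \ref{eigen}, it is enough to check Theorem \ref{MV} at $\tau=0$. There
the terms of $\cC$ with $l(\mu)>1$ vanish, and Mumford's relation gives
$$
\cC(\lambda;0;p)=\sum_{k\geq1}\sqrt{-1}^{k-1}b(k\lambda)\frac{p_k}{k},\qquad
b(\lambda)=\frac1\lambda+\sum_{g\geq1}\lambda^{2g-1}
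\int_{\Mbar_{g,1}}\lambda_g\psi_1^{2g-2}.
$$
In view of Lemma \ref{Rzero}, we must show that
$\beta(\lambda)=2\sin(\lambda/2)\,b(\lambda)$ equals $1$.

The operator $K$ exchanges $p_1^2$ and $p_2$. So by Theorem \ref{CutJoin}, the
coefficient of $p_2$ in $\cC^\bullet$ is
$$
\sum_g\lambda^{2g-1}\cC_{g,(2)}(\tau)=
\frac{\sqrt{-1}}2\left(b(\lambda)^2\sin(\tau\lambda)+b(2\lambda)\cos(\tau\lambda)\right).
$$
The left-hand side is divisible by $2\tau+1$ by definition. Setting $\tau=-1/2$
gives $\beta(2\lambda)=\beta(\lambda)^2$, so $\log\beta$ is linear in $\lambda$.
Since $\beta=1+O(\lambda^2)$, we get $\beta=1$.
\end{proof}

This value of $b(\lambda)$ is due to Faber and Pandharipande \cite{Fab-Pan1}.
See \cite{Tia-Zho} for earlier quadratic recursions among Hodge integrals
obtained by localization.

\section{Linear Hodge Integrals}\label{linear}

\subsection{Generating functions}
For $a_1,\ldots,a_n\in\bQ[\psi]$, define
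\begin{multline*}
W(a_1,\ldots,a_n)=\sum_{g\geq0}\sum_{\rho}
\hbar^{2g-2+n+l(\rho)}\frac{p_\rho}{|\Aut(\rho)|}
\prod_{j}\frac{\rho_j^{\rho_j}}{\rho_j!}\\
\cdot\int_{\Mbar_{g,n+l(\rho)}}
\frac{\Lambda_g^\vee(1)\,a_1(\psi_1)\cdots a_n(\psi_n)}
{\prod_j(1-\rho_j\psi_{n+j})}.
\end{multline*}
The partition $\rho$ may be empty. Unstable terms are omitted if $\rho$ is
empty, and are given by (\ref{eqn:unstable}) otherwise. For $n\geq1$, no
negative power of $\hbar$ occurs. For $n=0$ we simply write $W$. We have
$[W]_0=0$, because $g<\dim\Mbar_g$ for $g\geq2$.

We use the following basis of $\bQ[\psi]$:
$$
\gamma_m(\psi)=m\prod_{a=1}^{m-1}(1+a\psi),\qquad m\geq1.
$$
Define $\bQ[\hbar^{\pm1}]$-linear maps $\Phi$ and $\Psi$ from
$\cP[\hbar^{\pm1}]$ to $\prod_d\cP_d((\hbar))$ by
$$
\Phi(p_{m_1}\cdots p_{m_n})=\sum_{\Pi}\prod_{I\in\Pi}W(\gamma_{m_i}:i\in I),
\qquad \Psi f=e^W\,\Phi f,
$$
where $\Pi$ runs over the set partitions of $\{1,\ldots,n\}$, and $\Phi1=1$.

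Call $j+|\mu|$ the \emph{weight} of the monomial $\hbar^jp_\mu$, and $|\mu|$ its
\emph{degree}. Let $\cF_d\subset\cP[\hbar^{\pm1}]$ be the $\bQ$-span of the
monomials of weight at most $d$. For $d\geq0$, set
$$
\cL_d=\{[\Psi f]_d:f\in\cF_d\}\subset\cP_d((\hbar)).
$$

\subsection{The dilaton equation}
If $2g-2+N>0$ and $\alpha$ is a polynomial in the $\lambda_j$ and
$\psi_1,\ldots,\psi_N$, then
\begin{equation}\label{eqn:dilaton}
\int_{\Mbar_{g,N+1}}\psi_{N+1}\,\alpha=(2g-2+N)\int_{\Mbar_{g,N}}\alpha.
\end{equation}

\begin{lemma}\label{closed}
The space $\cL_d$ is closed under $\partial_\hbar=\partial/\partial\hbar$.
\end{lemma}

\begin{proof}
With our conventions, (\ref{eqn:dilaton}) also holds for the unstable terms of
genus zero: for $N=1$ both sides are $-1/k^2$ or are omitted, and for $N=2$ both
vanish. The only exception is $\int_{\Mbar_{1,1}}\psi_1=1/24$. Therefore
$$
W(\psi,a_1,\ldots,a_n)=\hbar^2\partial_\hbar W(a_1,\ldots,a_n)
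+\delta_{n,0}\frac{\hbar}{24}.
$$
Since $\psi=\gamma_2/2-\gamma_1$, the Leibniz rule gives
$\Psi((p_2/2-p_1)p_\mu)=(\hbar^2\partial_\hbar+\hbar/24)\Psi p_\mu$. Hence
$$
\partial_\hbar(\Psi f)=\Psi\left(\partial_\hbar f
+\hbar^{-2}\Big(\frac{p_2}2-p_1-\frac\hbar{24}\Big)f\right),
$$
and the argument on the right lies in $\cF_d$ whenever $f$ does.
\end{proof}

\subsection{Expansion to first order}

\begin{lemma}\label{first}
There are a substitution $\Phi_0:p_m\mapsto p_m+\sum_{k>m}c_{mk}p_k$ and a
differential operator $D$ in the $p_k$, both independent of $\hbar$, such that
$$
\Phi f=\Phi_0(f+\hbar Df)+O(\hbar^2)\quad(f\in\cP),\qquad
[Df]_d=Kf\quad(f\in\cP_d).
$$
In particular, $\Phi_0$ does not change the part of lowest degree of a series.
\end{lemma}

\begin{proof}
For $n\geq1$, the terms of order $\hbar^0$ in $W(a_1,\ldots,a_n)$ come from
$\Mbar_{0,2}$ and have $n=1$. Put $t_{m,k}=\prod_{a=1}^{m-1}(1-a/k)$, and define
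$\Phi_0p_m$ to be $W(\gamma_m)|_{\hbar=0}$. By (\ref{eqn:unstable}),
$$
\Phi_0p_m=\sum_k\frac{k^k}{k!}\,\frac mk\,t_{m,k}\,p_k
=\sum_k\frac{k^k}{k!}(t_{m,k}-t_{m+1,k})p_k.
$$
This has the required form, as $t_{m,k}=0$ for $k<m$ and $t_{m,m}=m!/m^m$. The
sum over $m$ telescopes:
$$
\xi:=\sum_k\frac{k^k}{k!}p_k=\Phi_0\eta,\qquad\text{where }\eta=\sum_mp_m.
$$

The terms of order $\hbar^1$ come from $\Mbar_{0,3}$ and $\Mbar_{1,1}$. The
first space is a point, and $\gamma_m(0)=m$. So the coefficients of $\hbar$ in
$W(\gamma_m)$, $W(\gamma_m,\gamma_{m'})$ and
$W(\gamma_m,\gamma_{m'},\gamma_{m''})$ are
$$
\tfrac12m\xi^2+\epsilon_m,\qquad mm'\xi,\qquad mm'm'',
$$
where the constant $\epsilon_m$ comes from $\Mbar_{1,1}$. With
$\delta=\sum_mm\,\partial/\partial p_m$, the expansion therefore holds for
$$
D=\frac12\eta^2\delta+\frac12\eta\,\delta^2+\frac16\delta^3
+\sum_m\epsilon_m\frac\partial{\partial p_m}.
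$$
The last two terms lower the degree. The degree preserving part of the first two
is $K$.
\end{proof}

The substitution $\Phi_0$ is the tree function change of variables, a variant of
the one in \cite{Kaz}.

\section{Localization on Moduli Spaces of Stable Maps}\label{localization}

All that we need from stable maps is the following.

\begin{proposition}\label{bounds}
Let $d\geq0$ and $X,Y\in\cL_d$.
\begin{itemize}
\item[(a)] $\langle X(\hbar),Y(-\hbar)\rangle\in\bQ((\hbar))$ contains no
positive power of $\hbar$.
\item[(b)] $\langle[\cC^\bullet]_d,Y(-\sqrt{-1}\tau\lambda)\rangle
\in\bC[\tau^{\pm1}]((\lambda))$ contains no positive power of $\tau$.
\end{itemize}
\end{proposition}

\subsection{Torus action and fixed points}
Let $\Mbar^\bullet_{g,n}(\bP^1,d)$ be the moduli space of stable maps from
possibly disconnected curves $C$ with $\chi(\cO_C)=1-g$, such that each
connected component has positive degree or carries a marking. It is a finite
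disjoint union of finite quotients of products of the usual spaces of stable
maps. It is proper, of virtual dimension $2g-2+n+2d$.

Let $\bC^*$ act on $\bP^1$ with tangent weights $u$ at $0$ and $-u$ at $\infty$.
The integral of an equivariant class $\alpha$ against the virtual class is a
polynomial in $u$. We denote its value at $u=1$ by $\int_{g,n,d}\alpha$. For
$\alpha$ homogeneous of complex degree $\deg\alpha$,
\begin{equation}\label{eqn:dim}
\int_{g,n,d}\alpha=0\qquad\text{unless}\quad 2g-2+n\leq\deg\alpha-2d.
\end{equation}

The fixed loci are indexed by bipartite graphs $\Gamma$. An edge $e$ is a cover
of $\bP^1$ of degree $d_e$, totally ramified over $0$ and $\infty$. A vertex $v$
has genus $g_v$, carries $n_v$ markings and meets $l_v$ edges. Put $w_v=1$ if
$v$ lies over $0$, and $w_v=-1$ if it lies over $\infty$. With
$\Mbar_\Gamma=\prod_v\Mbar_{g_v,n_v+l_v}$, the formula of
\cite[Section 4]{Gra-Pan} reads
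\begin{multline}\label{eqn:GP}
\int_{g,n,d}\alpha=\sum_\Gamma\frac1{|\Aut(\Gamma)|}
\prod_e\frac{(-1)^{d_e}}{d_e}\left(\frac{d_e^{d_e}}{d_e!}\right)^2\\
\cdot\int_{\Mbar_\Gamma}\alpha|_{\Mbar_\Gamma}
\prod_v\left(\frac{\Lambda_{g_v}^\vee(w_v)}{w_v}
\prod_{e\ni v}\frac{d_e}{1-w_vd_e\psi_{(v,e)}}\right).
\end{multline}
For an unstable vertex, the moduli space is a point and the factor in the last
parentheses is interpreted as follows. It is $w_v/d_e$ for one edge and no
marking, and $d_ed_{e'}/(d_e+d_{e'})$ for two edges and no marking. It is $1$
for one edge and one marking, and then the $\psi$ class of the marking restricts
to $-w_v/d_e$. For $w_v=1$ these rules agree with (\ref{eqn:unstable}).

\subsection{Sum over graphs}\label{sum}
Given partitions $\mu$ and $\nu$, let $n=l(\mu)+l(\nu)$ and
$$
\alpha_{\mu,\nu}=\prod_{i=1}^{l(\mu)}\ev_i^*([0])\,\gamma_{\mu_i}(\psi_i)
\prod_{j=1}^{l(\nu)}\ev_{l(\mu)+j}^*(-[\infty])\,\gamma_{\nu_j}(-\psi_{l(\mu)+j}).
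$$
Its homogeneous components have degree at most $|\mu|+|\nu|$. We claim that
\begin{equation}\label{eqn:pair}
\sum_g\hbar^{2g-2+n}\int_{g,n,d}\alpha_{\mu,\nu}
=(-1)^d\big\langle[\Psi p_\mu]_d(\hbar),[\Psi p_\nu]_d(-\hbar)\big\rangle.
\end{equation}

At the points $(0,\infty)$, the classes $[0]$ and $-[\infty]$ restrict to
$(1,0)$ and $(0,1)$. So only graphs with the first $l(\mu)$ markings over $0$
and the others over $\infty$ contribute. Write
$\hbar^{2g-2+n}=\prod_v\hbar^{2g_v-2+n_v+l_v}$. In (\ref{eqn:GP}), give one
factor $d_e^{d_e}/d_e!$ to each end of $e$, and move the two numerators $d_e$
from the ends to the edge. Then $e$ carries the factor $(-1)^{d_e}d_e$.

A vertex over $0$ with markings $I$ and edge degrees $\rho$ now carries the
genus $g_v$ part of the coefficient of $p_\rho/|\Aut(\rho)|$ in
$W(\gamma_{\mu_i}:i\in I)$. The same holds over $\infty$, with $\nu$ for $\mu$
and $-\hbar$ for $\hbar$. Indeed, changing the sign of all classes of odd degree
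turns the integral at $\infty$ into the integral at $0$, times
$$
(-1)^{g_v-1}(-1)^{3g_v-3+n_v+l_v}=(-1)^{2g_v-2+n_v+l_v},
$$
and the three unstable cases obey the same rule.

Thus $\Psi p_\mu(\hbar)$ and $\Psi p_\nu(-\hbar)$ are the generating functions,
weighted by automorphisms, for collections of vertices over $0$ and over
$\infty$. The variable $p_k$ records a half-edge of degree $k$, and $e^W$
accounts for the unmarked vertices. A graph is obtained by matching half-edges
of equal degree. The product
$\langle p_\rho,p_\rho\rangle=|\Aut(\rho)|\prod_j\rho_j$ counts these matchings
with a factor $d_e$ for each edge. This proves (\ref{eqn:pair}).

By (\ref{eqn:dim}), the exponents of $\hbar$ in (\ref{eqn:pair}) are at most
$|\mu|+|\nu|-2d$. Since $\cL_d$ is spanned by the series
$\hbar^j[\Psi p_\mu]_d$ with $j\leq d-|\mu|$, Proposition \ref{bounds}(a)
follows.

\subsection{The cubic integrals}
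Let $\pi$ be the universal curve and $F$ the universal map. Let
$L\cong\cO_{\bP^1}(-1)$ be the ideal sheaf of the point $0$, which has weight
$-1$ at $0$ and weight $0$ at $\infty$. The sheaves $A=R^1\pi_*\cO$ and
$B=R^1\pi_*F^*L$ are equivariant vector bundles, because the corresponding $h^0$
are locally constant. Writing $c_x=\sum_jx^jc_j$, put
$$
\Theta=c_{1/\tau}(A)\,c_{-1/\tau}(B)=\sum_j\tau^{-j}\Theta_j,\qquad
\deg\Theta_j=j.
$$
We integrate $\Theta\,\alpha_{\emptyset,\nu}$. All markings now lie over
$\infty$, so each vertex over $0$ has $l_v\geq1$.

Let $(w)$ denote the trivial line bundle of weight $w$. Up to trivial summands
of weight zero, the normalization sequence gives the following identities in the
equivariant $K$-theory of $\Mbar_\Gamma$:
\begin{align*}
A&=\sum_v\bE_v^\vee,\\
B&=\sum_{v\mapsto\infty}\bE_v^\vee
+\sum_{v\mapsto0}(\bE_v^\vee+l_v-1)\otimes(-1)
+\sum_e\sum_{a=1}^{d_e-1}\Big(-\frac a{d_e}\Big).
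\end{align*}
By Mumford's relation, a vertex over $\infty$ contributes $1$ to $\Theta$. A
vertex over $0$ of genus $g$ with edge degrees $\rho$ contributes, together with
its edges,
$$
\frac{\Lambda_g^\vee(\tau)\Lambda_g^\vee(-\tau-1)}{(-1)^g\tau^{2g}}
\Big(\frac{\tau+1}\tau\Big)^{l(\rho)-1}
\prod_j\prod_{a=1}^{\rho_j-1}\frac{\rho_j\tau+a}{\rho_j\tau}.
$$
Insert this factor into the $(g,\rho)$ term of $W$ and set
$\hbar=\sqrt{-1}\tau\lambda$. By the definition of $\cC_{g,\rho}$, the term
becomes
$$
(\sqrt{-1}\tau)^{-|\rho|}\lambda^{2g-2+l(\rho)}\cC_{g,\rho}(\tau)p_\rho.
$$
Hence, with $n=l(\nu)$ and $\hbar=\sqrt{-1}\tau\lambda$, the summation of
Section \ref{sum} gives
$$
\sum_{g,j}\hbar^{2g-2+n}\tau^{-j}\int_{g,n,d}\Theta_j\,\alpha_{\emptyset,\nu}
=(-\sqrt{-1}\tau)^{-d}\big\langle[\cC^\bullet]_d,[\Psi p_\nu]_d(-\hbar)\big\rangle.
$$
On the left, the exponent of $\tau$ is $2g-2+n-j$, which is at most $|\nu|-2d$
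by (\ref{eqn:dim}). So the exponents of $\tau$ in the inner product are at most
$|\nu|-d$. Multiplying by a power of $\hbar$ with exponent at most $d-|\nu|$
proves Proposition \ref{bounds}(b). \qed

\section{Proof of Theorem \ref{CutJoin}}\label{proof}

\subsection{Positivity}

\begin{lemma}\label{rigid}
If $X\in\cL_d$ and $X=O(\hbar)$, then $X=0$.
\end{lemma}

\begin{proof}
Suppose $X=x\hbar^j+O(\hbar^{j+1})$ with $j\geq1$ and $0\neq x\in\cP_d$. Then
$\langle X(\hbar),X(-\hbar)\rangle$ contains the nonzero term
$(-1)^j\langle x,x\rangle\hbar^{2j}$. This contradicts Proposition
\ref{bounds}(a).
\end{proof}

\begin{proposition}\label{key}
For every partition $\nu$ of $d$, the series $e^{\kappa_\nu\hbar/2}s_\nu$ lies
in $\cL_d$.
\end{proposition}

\begin{proof}
On the finite-dimensional space $\cF_d\cap\cP[\hbar]$, consider the map which
applies $\Phi$ and then discards all terms of weight greater than $d$. Order the
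monomials $\hbar^jp_\mu$ first by $j$ and then by $|\mu|$. By Lemma \ref{first},
the map is unitriangular. So there is $f=f_0+\hbar f_1+\cdots$, with
$f_j\in\cP$ of degree at most $d-j$, such that
\begin{equation}\label{eqn:approx}
\Phi f=s_\nu+(\text{terms of weight}>d).
\end{equation}
Setting $\hbar=0$ shows that $f_0=s_\nu$.

We show by induction that $[\Phi f]_k=0$ for $0\leq k<d$. If $\Phi f$ vanishes
in degrees below $k$, then $[\Phi f]_k=[\Psi f]_k$, because $[e^W]_0=1$. As
$\hbar^{k-d}f\in\cF_k$, the series $\hbar^{k-d}[\Phi f]_k$ then lies in $\cL_k$.
For $k<d$ it is $O(\hbar)$ by (\ref{eqn:approx}), hence zero by Lemma
\ref{rigid}. For $k=d$ we conclude that $X=[\Phi f]_d$ lies in $\cL_d$.

The coefficient of $\hbar$ in $\Phi f$ is $\Phi_0(f_1+Ds_\nu)$, and it has just
been shown to vanish in degrees below $d$. Since $\Phi_0$ preserves parts of
lowest degree, its degree $d$ part is $[f_1+Ds_\nu]_d$. This equals $Ks_\nu$,
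because $\deg f_1<d$. By Lemma \ref{eigen},
$$
X=\Big(1+\frac{\kappa_\nu}2\hbar\Big)s_\nu+O(\hbar^2).
$$
So $\partial_\hbar X-\frac12\kappa_\nu X$ is $O(\hbar)$. It lies in $\cL_d$ by
Lemma \ref{closed}, and therefore vanishes by Lemma \ref{rigid}. Thus
$X=e^{\kappa_\nu\hbar/2}s_\nu$.
\end{proof}

\subsection{Final calculation}
Take $Y=e^{\kappa_\nu\hbar/2}s_\nu$ in Proposition \ref{bounds}(b). Then
$$
e^{-\sqrt{-1}\tau\lambda\kappa_\nu/2}
\big\langle[\cC^\bullet(\lambda;\tau;p)]_d,s_\nu\big\rangle
$$
contains no positive power of $\tau$. It lies in $\bC[\tau]((\lambda))$, so it
equals its value at $\tau=0$. The $s_\nu$ form an orthonormal basis of
eigenvectors of $K$, with eigenvalues $\kappa_\nu/2$. Hence
$$
\cC^\bullet(\lambda;\tau;p)=e^{\sqrt{-1}\tau\lambda K}\cC^\bullet(\lambda;0;p).
$$
This proves Theorem \ref{CutJoin}, and with it Theorem \ref{MV}. \qed

\section{Hurwitz Numbers}\label{hurwitz}

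The argument also evaluates $W$. Let $d=|\mu|$ and $r=2g-2+d+l(\mu)$. The
Hurwitz number $H_{g,\mu}$ is $1/d!$ times the number of $r$-tuples of
transpositions in $S_d$ which generate a transitive subgroup and whose product
has cycle type $\mu$. By (\ref{eqn:transp}),
$$
\exp\sum_{g,\mu}H_{g,\mu}\frac{\hbar^r}{r!}p_\mu=e^{\hbar K}e^{p_1}.
$$
Every term of $W$ other than $p_1/\hbar$ has positive weight. So the element
$[\Psi\hbar^d]_d=\hbar^d[e^W]_d$ of $\cL_d$ is $p_1^d/d!+O(\hbar)$. By
Proposition \ref{key}, the series $e^{\hbar K}p_1^d/d!$ also lies in $\cL_d$,
and by Lemma \ref{rigid} the two are equal. Summing over $d$ and taking
logarithms, we recover the ELSV formula \cite{ELSV}:
$$
H_{g,\mu}=\frac{r!}{|\Aut(\mu)|}\prod_{i=1}^{l(\mu)}\frac{\mu_i^{\mu_i}}{\mu_i!}
\int_{\Mbar_{g,l(\mu)}}\frac{\Lambda_g^\vee(1)}{\prod_{i=1}^{l(\mu)}(1-\mu_i\psi_i)}.
$$

\end{document}
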